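\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Kb}{\mathrm{K}^b}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremIntro}{Theorem}
\renewcommand{\thetheoremIntro}{\Alph{theoremIntro}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

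\title[Summand-maximal $\tau_d$-rigid pairs]{A short proof of the classification of
summand-maximal $\tau_d$-rigid pairs for linear Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{16G20, 16E35}

\begin{document}

\begin{abstract}
Let $\Lambda(n,l)$ be a truncated linear Nakayama algebra with a $d$-cluster tilting
subcategory. Rundsveen and Vaso characterized its summand-maximal $\tau_d$-rigid pairs in
three ways: they have $n$ summands, they are well-configured, and they define silting
complexes. We give short proofs of all three characterizations. The classification follows
from one count, which treats every $d$ and any number of consecutive diagonals at once. The
silting property then follows from linear algebra in the Grothendieck group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
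\subsubsection*{$\tau$-tilting theory}
Adachi, Iyama and Reiten \cite{AIR} showed that a $\tau$-rigid pair over a
finite-dimensional algebra $A$ has at most $\abs{A}$ summands, and that the pairs attaining
this bound correspond to $2$-term silting complexes. For Nakayama algebras these pairs were
classified by Adachi \cite{Ada}.

\subsubsection*{Higher analogues}
In Iyama's higher Auslander--Reiten theory \cite{Iya}, the category $\modf A$ is replaced by
a $d$-cluster tilting subcategory, and $\tau$ by $\tau_d$. Jacobsen and J{\o}rgensen
\cite{JJ} introduced $\tau_d$-rigid pairs, and Mart\'inez and Mendoza \cite{MM} related
$\tau_d$-rigidity to $(d+1)$-term presilting complexes. The pairs arising from functorially
finite $d$-torsion classes have $\abs{A}$ summands and give silting complexes \cite{AHJKPT},
but not every pair with $\abs{A}$ summands arises in this way. Moreover, a presilting complex
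with $\abs{A}$ summands need not be silting \cite{Kal}.

\subsection{This paper}
Rundsveen and Vaso \cite{RV} obtained a complete picture for $\Lambda=\Lambda(n,l)$, the path
algebra of $n\to\cdots\to2\to1$ modulo the paths of length $l$. We give a simpler proof of
their main theorem.

\begin{theoremIntro}[{\cite[Theorem A]{RV}}]\label{thm:A}
Suppose that $\Lambda=\Lambda(n,l)$ has a $d$-cluster tilting subcategory $\cC$. For basic
modules $M\in\cC$ and $P\in\proj\Lambda$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $(M,P)$ is a summand-maximal $\tau_d$-rigid pair.
\item[(b)] $(M,P)$ is $\tau_d$-rigid and $\abs{M}+\abs{P}=n$.
\item[(c)] $(M,P)$ is a well-configured $\cC$-pair (Definition \ref{def:wc}).
\end{enumerate}
\end{theoremIntro}

We also reprove their silting characterization. Write $\bP_M$ for the part of the minimal
projective resolution of $M$ lying in degrees $-d,\dots,0$.

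\begin{theoremIntro}[{\cite[Theorem C]{RV}}]\label{thm:B}
The conditions of Theorem \ref{thm:A} hold if and only if $P[d]\oplus\bP_M$ is a silting
complex in $\Kb(\proj\Lambda)$.
\end{theoremIntro}

\subsubsection*{The classification}
We keep the framework of \cite[Section 3]{RV}. Projective summands are recorded by colouring
vertices red and blue, an interval $\Xi$ is attached to each run of consecutive diagonals,
summands are counted locally, and the local pieces are glued. We also use their observation
that a blue vertex before a red one forces a gap of length $l-1$.

The saving is in the local count. In \cite[Sections 3.2 and 3.3]{RV} there are separate
arguments for runs of at most two diagonals, for longer runs when $d>2$, and for longer runs
when $d=2$, with further subcases. We index the modules of a diagonal by their
$\tau_d$-orbits, so that rigidity makes the index sets decrease along a run. It is then
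enough to inspect the two ends of $\Xi$ (Proposition \ref{prop:key}). The three possible
outcomes give three shapes, which together comprise the eight types of \cite{RV}. No bound on
the length of a run is needed beforehand.

\subsubsection*{Silting complexes}
In \cite[Section 5.2]{RV} the indecomposable projectives are generated one at a time, in an
order constructed type by type. We avoid constructing an order. The projectives that are not
generated define a linear form on $K_0(\proj\Lambda)$, and this form vanishes on $n$ linearly
independent classes. The independence comes from Reid's higher version
\cite[Theorem D]{Rei} of a formula of Auslander and Reiten \cite[Theorem 1.4]{AR}; it is an
analogue of \cite[Theorem 5.1]{AIR}. It also proves (a)$\Leftrightarrow$(b) for every
representation-directed algebra with a $d$-cluster tilting subcategory (Corollary
\ref{cor:directed}).

\subsection{Structure}
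Section 2 recalls Vaso's description of $\cC$. Theorem \ref{thm:A} is proved in Section 3 and
Theorem \ref{thm:B} in Section 4. Section 5 concerns other algebras. No result of \cite{RV}
is assumed. Their classification of $d$-torsion classes is independent of the two theorems
above and is not treated here.

\section{Preliminaries}

\subsection{Notation and conventions}
Algebras are finite-dimensional over a field, modules are finitely generated right modules,
and $d,l\geq2$. The number of isomorphism classes of indecomposable summands of an object $X$
is $\abs{X}$. Intervals consist of integers. For sets of integers, $I<J$ means that $x<y$ for
all $x\in I$ and $y\in J$; this holds in particular if $I$ or $J$ is empty.

\subsection{\texorpdfstring{$\tau_d$}{td}-rigid pairs}
A functorially finite subcategory $\cC\subseteq\modf A$ is \emph{$d$-cluster tilting} if
\[
\cC=\{X\mid \Ext^k(X,\cC)=0\text{ for }0<k<d\}=\{X\mid \Ext^k(\cC,X)=0\text{ for }0<k<d\}.
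\]
Put $\tau_d=\tau\Omega^{d-1}$ and $\tau_d^-=\tau^-\Omega^{-(d-1)}$. A pair $(M,P)$ with
$M\in\cC$ and $P\in\proj A$ is \emph{$\tau_d$-rigid} if $\Hom(M,\tau_dM)=0=\Hom(P,M)$. It is
\emph{summand-maximal} if moreover $\abs{M}+\abs{P}$ is maximal among $\tau_d$-rigid pairs.
We call $(M,P)$ a \emph{$\cC$-pair} if $M\oplus P$ is basic. Deleting repeated summands of
$M$ and of $P$ turns any $\tau_d$-rigid pair into a $\cC$-pair, so nothing is lost by
considering only these.

\subsection{The \texorpdfstring{$d$}{d}-cluster tilting subcategory of
\texorpdfstring{$\Lambda(n,l)$}{L(n,l)}}
The indecomposable modules over $\Lambda=\Lambda(n,l)$ are the uniserial modules $M(a,b)$
with support $[a,b]\subseteq[1,n]$, socle at $a$ and top at $b$, where $0\leq b-a<l$. The
projective ones are $P(v)=M(\max\{1,v-l+1\},v)$. We have $\Hom(P(v),Y)\neq0$ exactly when
$v\in\supp Y$, and
\begin{equation}\label{eq:hom}
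\Hom(M(a,b),M(a',b'))\neq0\iff a\leq a'\leq b\leq b'.
\end{equation}

\begin{theorem}[{\cite[Theorem 2 and Lemma 4.8]{Vas}}]\label{thm:vaso}
The algebra $\Lambda$ has a $d$-cluster tilting subcategory $\cC$ if and only if
$n=(p-1)(\frac{d-1}{2}l+1)+\frac l2$ for some $p\geq1$, where $l=2$ or both $d$ and $p$ are
even. In that case $\cC=\add\bigoplus_{r=0}^{p-1}\tau_d^{-r}\Lambda$. For non-projective,
respectively non-injective, $M(a,b)\in\cC$ one has
\[
\tau_dM(a,b)=M\bigl(b-\tfrac d2l,\ a-\tfrac{d-2}2l-2\bigr),\qquad
\tau_d^-M(a,b)=M\bigl(b+\tfrac{d-2}2l+2,\ a+\tfrac d2l\bigr).
\]
\end{theorem}

We fix such $\Lambda$ and $\cC$. Define $1=s_1<s_2<\dots<s_p=n$ by letting $s_{t+1}-s_t$ be
$\frac d2l$ for odd $t$, and $\frac{d-2}2l+2$ for even $t$. Thus
\begin{equation}\label{eq:steps}
s_{t+1}-s_t\geq2\text{ always},\qquad
s_{t+1}-s_t\geq l\text{ unless $d=2$ and $t$ is even}.
\end{equation}
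For $t\in[1,p]$, the $t$-th \emph{diagonal} consists of the modules
\[
X(t,h)=\tau_d^{-(t-1)}P(h)=
\begin{cases}
M(s_t,\ s_t+h-1),&t\text{ odd},\\
M(s_t-l+h+1,\ s_t),&t\text{ even},
\end{cases}
\qquad h\in[1,l-1].
\]
Those with $t\geq2$ are the non-projective indecomposables of $\cC$, and they satisfy
$\tau_dX(t,h)=X(t-1,h)$. By \eqref{eq:steps}, the support of $X(t,h)$ contains $s_t$ and no
other $s_u$. Hence \eqref{eq:hom} gives
\begin{equation}\label{eq:homX}
\Hom(X(t,h),X(u,h'))=0\iff
\begin{cases}
u<t,\text{ or}\\
u=t\text{ and }h'<h,\text{ or}\\
u>t\text{ and }\supp X(t,h)<\supp X(u,h').
\end{cases}
\end{equation}

\section{Summand-maximal \texorpdfstring{$\tau_d$}{td}-rigid pairs}

\subsubsection*{Aim}
We prove Theorem \ref{thm:A}. The first two subsections translate the definitions of
$\tau_d$-rigid and well-configured pairs into the coordinates $(t,h)$. The third contains the
local count, and the fourth glues the local pieces.

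\subsection{Rigidity}
Let $(M,P)$ be a $\cC$-pair. A vertex $v\in[1,n]$ is \emph{red} if $P(v)$ is a summand of
$M$, \emph{blue} if $P(v)$ is a summand of $P$, and \emph{free} otherwise. Let $F$ be the set
of free vertices. For $t\in[2,p]$ put
\[
H_t=\{h\mid X(t,h)\in\add M\},\qquad m_t=\abs{H_t},\qquad M_t=\bigoplus_{h\in H_t}X(t,h).
\]
Then
\begin{equation}\label{eq:count}
\abs{M}+\abs{P}=n-\abs{F}+\sum_{t}m_t.
\end{equation}
Put $U_t=\supp\tau_dM_t$ and $V_t=\supp M_t$; these are $R_t^\times$ and $B_t^\times$ in
\cite{RV}. If $M_t\neq0$, let $l_t$ and $n_t$ be the least and greatest lengths of its
indecomposable summands. Explicitly,
\begin{equation}\label{eq:UV}
\begin{array}{c|cccc}
&l_t&n_t&U_t&V_t\\ \hline
t\text{ odd}&\min H_t&\max H_t&[s_{t-1}-l+l_t+1,\ s_{t-1}]&[s_t,\ s_t+n_t-1]\\
t\text{ even}&l-\max H_t&l-\min H_t&[s_{t-1},\ s_{t-1}+l-l_t-1]&[s_t-n_t+1,\ s_t].
\end{array}
\end{equation}
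In particular $\abs{U_t}=l-l_t\geq m_t$ and $\abs{V_t}=n_t\geq m_t$. If also $M_{t+1}\neq0$,
then at least one vertex separates $U_t$ from $U_{t+1}$ when $t$ is odd, and $V_t$ from
$V_{t+1}$ when $t$ is even.

The next lemma is the rigidity criterion of \cite[Section 3.1]{RV}. In our coordinates it
does not involve parity or the value of $d$.

\begin{lemma}\label{lem:rigid}
A $\cC$-pair is $\tau_d$-rigid if and only if the following hold for all $t$ and $u$.
\begin{enumerate}
\item[(R1)] $U_t$ has no red vertex and $V_t$ has no blue vertex.
\item[(R2)] Between any blue vertex and any larger red vertex lie $l-1$ consecutive free
vertices.
\item[(R3)] $H_{t+1}<H_t$.
\item[(R4)] $V_t<U_u$ if $u\geq t+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (R1) says that $\Hom(P(y),\tau_dM_t)=0$ for red $y$ and that $\Hom(P,M_t)=0$. By
\eqref{eq:homX}, conditions (R3) and (R4) say that $\Hom(M_t,\tau_dM_u)=0$ for all $t,u$. The
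remaining requirement is that $\Hom(P(x),P(y))=0$ for blue $x$ and red $y$, that is,
$y-x\geq l$ whenever $x<y$. This follows from (R2). It also implies (R2), because $[x,y]$
contains a blue vertex and a larger red vertex with only free vertices between them.
\end{proof}

\subsection{Well-configured pairs}
A \emph{run} is a maximal non-empty interval $T=[i,j]\subseteq[2,p]$ such that $M_t\neq0$ for
all $t\in T$. We put
\[
m(T)=m_i+\dots+m_j,\qquad \Xi(T)=[\min U_i,\ \max V_j],
\]
and write $m$ and $\Xi$ when $T$ is understood. For $t\in T$, the only $s_u$ in $U_t$ is
$s_{t-1}$, and the only one in $V_t$ is $s_t$. So the endpoints of $U_t$ and of $V_t$
increase with $t$, and all these intervals lie in $\Xi$.

We now recall the definitions of \cite[Sections 3.3 and 3.4]{RV}. An interval
$I\subseteq[1,n]$ is
\begin{itemize}
\item \emph{rigid} (R) if it has no blue vertex and its red vertices are those outside
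$\bigcup_tU_t$;
\item \emph{support} (S) if it has no red vertex and its blue vertices are those outside
$\bigcup_tV_t$;
\item \emph{support to rigid} (SR) \emph{at} $x\in I$ if its blue vertices are those
$\leq x$, its red vertices are those $\geq x+l$, and both colours occur;
\item \emph{rigid to support} if it is a non-empty red interval followed by a non-empty blue
interval.
\end{itemize}
A run $T=[i,j]$ is \emph{full admissible} if $m_t=n_t-l_t+1$ for all $t\in T$ (fullness), and
one row of the following table applies.
\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l|l}
type&run&lengths&$\Xi$\\ \hline
I&$j=i$&$l_i=1$, $n_i<l-1$&S\\
II&$j=i$&$l_i>1$, $n_i=l-1$&R\\
III&$j=i$&$l_i=1$, $n_i=l-1$&S, R, or SR at $x\in\Xi\setminus V_i$\\
IV&$j=i+1$, $i$ odd&$n_i=n_j=l-1$, $m<l-1$&R\\
V&$j=i+1$, $i$ even&$l_i=l_j=1$, $m<l-1$&S\\
VI&$j=i+1$, $i$ odd&$n_i=n_j=l-1$, $m=l-1$&R, or SR at $x\in[s_i-l+m_j,s_i-1]$\\
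VII&$j=i+1$, $i$ even&$l_i=l_j=1$, $m=l-1$&S, or SR at $x\in[s_i-l+1,s_i-m_i]$\\
VIII&$j=i+2$, $i$ even,&$l_i=1$, $n_i+n_{i+1}=l-1$,&SR at $x\in[s_{i+1}-l_j,s_i-n_i]$\\
&$d=2$&$l_{i+1}+l_j=l+1$, $n_j=l-1$&
\end{tabular}
\end{center}

\begin{definition}\label{def:wc}
A $\cC$-pair with runs $T_1<\dots<T_k$, where $k\geq0$, is \emph{well-configured} if it
satisfies five conditions. The first two are:
\begin{enumerate}
\item[(i)] every run is full admissible;
\item[(ii)] $\Xi(T_a)\cap\Xi(T_{a+1})=\varnothing$ for $1\leq a<k$.
\end{enumerate}
Given (ii), the interval $[1,n]$ splits into consecutive intervals
$\Theta_0,\Xi(T_1),\Theta_1,\dots,\Xi(T_k),\Theta_k$, where the $\Theta_a$ may be empty. The
other conditions are:
\begin{enumerate}
\item[(iii)] every $\Theta_a$ is rigid, support, or rigid to support;
\item[(iv)] if $\Xi(T_a)$ is rigid and $T_a$ is not of type III, then $\Theta_{a-1}$ is
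rigid;
\item[(v)] if $\Xi(T_a)$ is support and $T_a$ is not of type III, then $\Theta_a$ is support.
\end{enumerate}
\end{definition}

Sorting the table by its last column gives a more convenient description.

\begin{lemma}\label{lem:shapes}
A run $T=[i,j]$ is full admissible if and only if $H_j<\dots<H_i$ and $T$ has one of the
following \emph{shapes}.
\begin{enumerate}
\item[(r)] $\Xi$ is rigid, $\abs{U_t}=m_t$ for $t\in T$, and either $j=i$, or $j=i+1$ with
$i$ odd.
\item[(s)] $\Xi$ is support, $\abs{V_t}=m_t$ for $t\in T$, and either $j=i$, or $j=i+1$ with
$i$ even.
\item[(sr)] $m=l-1$, and $\Xi$ is support to rigid at some $x$ with
$\max U_j-l<x<\min V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality $\abs{U_t}=m_t$ means fullness at $t$ together with $n_t=l-1$, and
$\abs{V_t}=m_t$ means fullness at $t$ together with $l_t=1$. If $j=i+1$, then both (r) and
(s) give $H_j=[1,m_j]$ and $H_i=[l-m_i,l-1]$, so that $H_j<H_i$ means $m\leq l-1$. Hence (r)
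accounts exactly for the entries R of the table, and (s) for the entries S.

In shape (sr) we have $s_{j-1}-s_i\leq\max U_j-\min V_i\leq l-2$. By \eqref{eq:steps}, either
$j\leq i+1$, or $j=i+2$ with $i$ even and $d=2$. These are the runs in rows III, VI, VII and
VIII. By \eqref{eq:UV}, fullness and the conditions on lengths in each of these rows say that
$H_j,\dots,H_i$ are consecutive intervals with union $[1,l-1]$. This is equivalent to
$H_j<\dots<H_i$ and $m=l-1$. Again by \eqref{eq:UV}, the range listed for $x\in\Xi$ in each
of these rows is $\max U_j-l<x<\min V_i$.
\end{proof}

\subsection{The local count}
The following proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $T=[i,j]$ be a run of a $\tau_d$-rigid $\cC$-pair. Then $\abs{F\cap\Xi}\geq m$, and if
equality holds, then $T$ is full admissible.
\end{proposition}

\begin{proof}
Put $Z=F\cap\Xi$ and assume that $\abs{Z}\leq m$. By (R3) we have $H_j<\dots<H_i$. So it
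suffices to show that $\abs{Z}=m$ and that $T$ has one of the three shapes. We make two
observations.

First, the $H_t$ are disjoint subsets of $[1,l-1]$, so $\abs{Z}\leq m\leq l-1$. Thus (R2)
gives:
\begin{enumerate}
\item[($*$)] If $x<y$ in $\Xi$ with $x$ blue and $y$ red, then $Z$ is an interval of length
$l-1$ between $x$ and $y$. In particular, neither endpoint of $\Xi$ is then free.
\end{enumerate}
Second, let $i\leq t<j$. The support of $X(t,h)$ grows with $h$ if $t$ is odd, and shrinks if
$t$ is even. Since $H_{t+1}<H_t$, we get $U_{t+1}\subseteq V_t$ for odd $t$, and
$V_t\subseteq U_{t+1}$ for even $t$. Thus (R1) gives:
\begin{enumerate}
\item[($**$)] For $i\leq t<j$ we have $U_{t+1}\subseteq Z$ if $t$ is odd, and
$V_t\subseteq Z$ if $t$ is even. In both cases $s_t\in Z$.
\end{enumerate}
Now consider the initial segment $U_i$ and the final segment $V_j$ of $\Xi$.

\textbf{Case 1: $U_i\subseteq Z$.} Let $e=i+1$ if $i$ is odd and $i<j$, and let $e=i$
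otherwise. Then $\abs{U_e}\geq m_e+\dots+m_j$. Indeed, this is clear if $e=j$; otherwise $e$
is even and $\abs{U_e}=\max H_e$. The intervals $U_t$ with $i\leq t\leq e$ are disjoint, lie
in $Z$ by ($**$), and have at least $m$ elements in total. Hence their union is $Z$, and
$\abs{Z}=m$. This union misses $s_e$, so $e=j$ by ($**$). Consequently $\abs{U_t}=m_t$ for
all $t\in T$. The last vertex of $\Xi$ lies in $V_j$ and beyond $Z$, so it is red. The first
vertex is free, so by ($*$) no vertex of $\Xi$ is blue. Thus $T$ has shape (r).

\textbf{Case 2: $V_j\subseteq Z$.} This is the mirror image of Case 1. Let $e=j-1$ if $j$ is
odd and $i<j$, and let $e=j$ otherwise. Then $\abs{V_e}\geq m_i+\dots+m_e$, since either
$e=i$, or $e$ is even and $\abs{V_e}=l-\min H_e$. As before, $Z$ is the disjoint union of the
$V_t$ with $e\leq t\leq j$, and $\abs{Z}=m$. This union misses $s_{e-1}$, so $e=i$ and
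$\abs{V_t}=m_t$ for all $t\in T$. The first vertex of $\Xi$ is blue and the last is free, so
by ($*$) none is red. Thus $T$ has shape (s).

\textbf{Case 3: neither inclusion holds.} By (R1), the interval $U_i$ contains a blue vertex
and $V_j$ contains a red one. The blue one is smaller, because the initial segment $U_i$ has
no red vertex. By ($*$) we get $Z=[x+1,x+l-1]$ for some $x$, so $\abs{Z}=m=l-1$. The
endpoints of $\Xi$ are not free, so $\min\Xi$ is blue and $\max\Xi$ is red. Applying ($*$)
with these endpoints shows that every red vertex of $\Xi$ follows $Z$ and every blue vertex
precedes it. So $\Xi$ is support to rigid at $x$. Finally, (R1) gives $x<\min V_i$ and
$\max U_j<x+l$. Thus $T$ has shape (sr).
\end{proof}

\begin{example}
Let $\Lambda=\Lambda(9,3)$ and $d=2$, so that $(s_1,\dots,s_4)=(1,4,6,9)$. Take
$H_2=\varnothing$, $H_3=\{2\}$ and $H_4=\{1\}$. Then $U_3=\{4\}$, $U_4=\{6\}$, $V_3=[6,7]$,
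$V_4=[8,9]$ and $\Xi=[4,9]$. If $\Xi$ has only two free vertices, then they are $\{4,6\}$ in
Case 1, and $\{5,6\}$ or $\{6,7\}$ in Case 3. Case 2 cannot occur.
\end{example}

\subsection{Gluing}

\begin{lemma}\label{lem:glue}
Let $(M,P)$ be a $\cC$-pair satisfying (i) and (ii) of Definition \ref{def:wc}, and suppose
that no $\Theta_a$ has a free vertex. Then $\abs{M}+\abs{P}=n$. Moreover, $(M,P)$ is
$\tau_d$-rigid if and only if it satisfies (iii), (iv) and (v).
\end{lemma}

\begin{proof}
Let $T=[i,j]$ be a run. By (ii), the interval $\Xi$ meets $U_t$ or $V_t$ only for $t\in T$.
So, according to the shape of $T$, it looks as follows.
\begin{enumerate}
\item[(r)] The free vertices form $\bigsqcup_{t\in T}U_t$ and all others are red. The
interval begins with $m_i$ free vertices followed by a red one, and it ends with a red one.
\item[(s)] The free vertices form $\bigsqcup_{t\in T}V_t$ and all others are blue. The
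interval begins with a blue vertex, and it ends with a blue one followed by $m_j$ free ones.
\item[(sr)] Some blue vertices are followed by $l-1$ free ones and then by some red ones.
\end{enumerate}
In each case $\abs{F\cap\Xi}=m$, so $\abs{M}+\abs{P}=n$ by \eqref{eq:count}.

Conditions (R1) and (R3) hold by Lemma \ref{lem:shapes}; for (R1) in shape (sr), recall that
the endpoints of $U_t$ and $V_t$ increase with $t$. Condition (R4) holds between different
runs by (ii). Within a run it concerns only type VIII, where
$\max V_i=s_i<s_{i+1}=\min U_{i+2}$. Hence $(M,P)$ is $\tau_d$-rigid if and only if (R2)
holds.

Call $x<y$ a \emph{jump} if $x$ is blue, $y$ is red and all vertices between them are free.
Call it \emph{short} if $y-x<l$. Then (R2) says that there is no short jump. A jump inside
one $\Xi(T_a)$ is not short. By the list above, every other jump is of one of four kinds.
\begin{itemize}
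\item Both vertices lie in one $\Theta_a$. Such a jump is short, and (iii) says that there is
none.
\item The last vertex of $\Theta_{a-1}$ is $x$, and $T_a=[i,j]$ has shape (r). The jump is
short unless $m_i=l-1$, that is, unless $T_a$ has type III. Given (iii), condition (iv) says
that there is no short jump of this kind.
\item The first vertex of $\Theta_a$ is $y$, and $T_a$ has shape (s). In the same way, given
(iii), condition (v) says that there is no short jump of this kind.
\item $\Theta_a$ is empty, $T_a=[i,j]$ has shape (s) and $T_{a+1}=[i',j']$ has shape (r). The
vertices between $x$ and $y$ form the interval $V_j\cup U_{i'}$, which contains
$[s_j,s_{j+1}]$. If $j$ were even, then $s_j+1$ would lie in the support of no $X(t,h)$. So
$j$ is odd, and by \eqref{eq:steps} the jump is not short.
\end{itemize}
Thus (R2) is equivalent to (iii), (iv) and (v) together.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
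Let $(M,P)$ be $\tau_d$-rigid. By (R4) the intervals $\Xi(T)$ are pairwise disjoint, so (ii)
holds. Proposition \ref{prop:key} gives
\begin{equation}\label{eq:sum}
\abs{F}\ \geq\ \sum_T\abs{F\cap\Xi(T)}\ \geq\ \sum_Tm(T).
\end{equation}
By \eqref{eq:count} this means that $\abs{M}+\abs{P}\leq n$. The pair $(\Lambda,0)$ attains
the bound, so (a) and (b) are equivalent.

If (b) holds, then both inequalities in \eqref{eq:sum} are equalities. So no $\Theta_a$ has a
free vertex, and (i) holds by Proposition \ref{prop:key}. Lemma \ref{lem:glue} now gives (c).
Conversely, assume (c). The $\Theta_a$ meet no $U_t$ or $V_t$, so by (iii) they have no free
vertex. Lemma \ref{lem:glue} gives (b).
\end{proof}

\section{\texorpdfstring{$(d+1)$}{(d+1)}-term silting complexes}

\subsubsection*{Aim}
We prove Theorem \ref{thm:B}. The first subsection applies to any algebra $A$ with a
$d$-cluster tilting subcategory $\cC$. In the second we return to $\Lambda(n,l)$.

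\subsection{Presilting complexes and linear independence}
A complex $\bP\in\Kb(\proj A)$ is \emph{presilting} if $\Hom(\bP,\bP[k])=0$ for all $k>0$. It
is \emph{silting} if moreover $\thick\bP$, the smallest thick subcategory containing it, is
$\Kb(\proj A)$. A silting complex satisfies $\abs{\bP}=\abs{A}$ by
\cite[Corollary 2.28]{AI}.

Let $D$ be the vector space dual. For $X,Y\in\cC$ we have, in the derived category,
\begin{equation}\label{eq:AR}
\Hom(\bP_X,Y[k])=H^k\Hom_A(\bP_X,Y)\cong
\begin{cases}
\Hom(X,Y),&k=0,\\
D\Hom(Y,\tau_dX),&k=d,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
This is the computation behind \cite[Theorem D]{Rei}. For $0\leq k<d$ the cohomology is
$\Ext^k(X,Y)$. For $k=d$, apply $\Hom(Y,-)$ to the exact sequence
$0\to\tau_dX\to\nu\bP_X^{-d}\to\nu\bP_X^{-d+1}$, where $\nu$ is the Nakayama functor, and use
$\Hom(Y,\nu Q)\cong D\Hom(Q,Y)$ for projective $Q$.

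The next lemma is known; see \cite[Theorem 3.4]{MM} and \cite[Section 5.1]{RV}.

\begin{lemma}\label{lem:presilting}
Let $M\in\cC$, $P\in\proj A$ and $\bP=P[d]\oplus\bP_M$. Then $\abs{\bP}=\abs{M}+\abs{P}$, and
$\bP$ is presilting if and only if $(M,P)$ is $\tau_d$-rigid.
\end{lemma}

\begin{proof}
By minimality, a chain endomorphism of $\bP_X$ is invertible as soon as it is invertible on
$H^0(\bP_X)=X$. So $\bP_X$ has a local endomorphism ring if $X$ is indecomposable, and the
first claim follows. Next, there is a triangle $K[d]\to\bP\to M\to K[d+1]$ with
$K=H^{-d}(\bP)$, and $\Hom(\bP,K[q])=0$ for $q>d$. Hence
$\Hom(\bP,\bP[k])\cong\Hom(\bP,M[k])$ for $k>0$. By \eqref{eq:AR}, this space is
$\Hom(P,M)\oplus D\Hom(M,\tau_dM)$ for $k=d$, and zero for all other $k>0$.
\end{proof}

For $X\in\cC$ put $[\bP_X]=\sum_{k=0}^d(-1)^k[\bP_X^{-k}]$, an element of the free abelian
group $K_0(\proj A)$ of rank $\abs{A}$.

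\begin{proposition}\label{prop:independent}
Let $(M,P)$ be a $\tau_d$-rigid $\cC$-pair. Suppose that the indecomposable summands
$X_1,\dots,X_r$ of $M$ can be numbered so that $\Hom(X_a,X_b)=0$ for $a>b$. Then the classes
$[\bP_{X_a}]$, together with the classes of the indecomposable summands of $P$, are linearly
independent.
\end{proposition}

\begin{proof}
Consider the linear forms $\varphi_b\colon[Q]\mapsto\dim\Hom(Q,X_b)$ on $K_0(\proj A)$. They
vanish on the summands of $P$. Since $\Hom(X_b,\tau_dX_a)=0$, taking Euler characteristics in
\eqref{eq:AR} gives $\varphi_b[\bP_{X_a}]=\dim\Hom(X_a,X_b)$. This matrix is triangular with
non-zero diagonal. So no $[\bP_{X_a}]$ occurs in a linear relation among the given classes.
The remaining classes are distinct members of the standard basis.
\end{proof}

Over $\Lambda(n,l)$ the hypothesis always holds: by \eqref{eq:hom}, it suffices to order the
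modules $M(a,b)$ by $a+b$.

\subsection{Generation}
The classification enters only through the following fact.

\begin{lemma}\label{lem:two}
Let $(M,P)$ be a well-configured $\cC$-pair over $\Lambda(n,l)$, and let $X$ be a
non-projective indecomposable summand of $M$. Then $\bP_X^{-k}=P(x_k)$ for some vertices
$x_0>\dots>x_d$, and $x_k$ is free for at most one even $k$ and at most one odd $k$.
\end{lemma}

\begin{proof}
Write $X=X(t,h)=M(a,b)$, and let $T$ be the run containing $t$. Put $x_0=b$, $x_1=a-1$ and
$x_{k+2}=x_k-l$. This sequence is strictly decreasing, and $x_d=b-\frac d2l$; for odd $d$,
note that $l=2$ and $a=b$. So $x_d\in U_t$ by Theorem \ref{thm:vaso}. As $x_0\in V_t$, all of
$x_0,\dots,x_d$ lie in $\Xi$. For $k<d$, the projective cover $P(x_k)\to M(x_{k+1}+1,x_k)$
has kernel $M(\max\{1,x_{k+2}+1\},x_{k+1})$. Hence $\bP_X^{-k}=P(x_k)$ for $0\leq k\leq d$.

It now suffices to show that the $m\leq l-1$ free vertices of $\Xi$ are pairwise incongruent
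modulo $l$. This is clear if they form an interval. Otherwise $T$ has two elements and shape
(r) or (s). Then $l>2$, so $d$ is even. By \eqref{eq:UV}, the free vertices form an interval
ending at $s_e$ and an interval starting at $s_{e+1}$, for some even $e$. Since
$s_{e+1}\equiv s_e+2\pmod l$, translating the second interval by a multiple of $l$ places
the two disjointly in an interval of length $m+1\leq l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\bP=P[d]\oplus\bP_M$. If $\bP$ is silting, then $\abs{\bP}=n$, and condition (b) of
Theorem \ref{thm:A} holds by Lemma \ref{lem:presilting}.

Conversely, assume the conditions of Theorem \ref{thm:A}. Then $\bP$ is presilting, and we
must show that the set $G=\{v\mid P(v)\notin\thick\bP\}$ is empty. Clearly $G\subseteq F$.
Let $\lambda$ be the linear form on $K_0(\proj\Lambda)$ sending $[P(v)]$ to $1$ if $v\in G$
and to $0$ otherwise. It vanishes on the projective summands of $M\oplus P$.

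Let $X$ be a non-projective indecomposable summand of $M$. If a bounded complex and all but
one of its terms lie in a thick subcategory, then so does the remaining term, by brutal
truncation. So it is impossible that exactly one of $x_0,\dots,x_d$ lies in $G$. By Lemma
\ref{lem:two}, either none of them lies in $G$, or exactly two do and their indices have
opposite parity. In both cases $\lambda[\bP_X]=0$.

By Proposition \ref{prop:independent}, the form $\lambda$ therefore vanishes on $n$ linearly
independent elements of $K_0(\proj\Lambda)\cong\mathbb{Z}^n$. Hence $\lambda=0$ and
$G=\varnothing$.
\end{proof}

\section{Concluding remarks}
Proposition \ref{prop:independent} does not depend on Section 3, and it gives the bound
$\abs{M}+\abs{P}\leq\abs{A}$ directly. Since $(A,0)$ attains this bound, we obtain a second
proof of (a)$\Leftrightarrow$(b) in Theorem \ref{thm:A}, valid for more algebras.

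\begin{corollary}\label{cor:directed}
Let $\cC\subseteq\modf A$ be a $d$-cluster tilting subcategory containing no cycle of
non-zero non-isomorphisms between indecomposable modules. This holds, for instance, if $A$ is
representation-directed. Then a $\tau_d$-rigid pair $(M,P)$ is summand-maximal if and only if
$\abs{M}+\abs{P}=\abs{A}$.\qed
\end{corollary}

For arbitrary algebras, both implications are listed as open in \cite[Section 6.1]{RV}. Our
proof of Theorem \ref{thm:B} uses the form of projective resolutions over $\Lambda(n,l)$, and
we do not know whether that theorem extends to the setting of Corollary \ref{cor:directed}.

\end{document}
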